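\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\HFred}{HF_{\mathrm{red}}}
\newcommand{\HFhat}{\widehat{HF}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kos}{Kos}

\title{Rank inequalities for the Heegaard Floer homology of spliced homology spheres}
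\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that reduced Heegaard Floer homology with $\mathbb Z/2$ coefficients is superadditive under splicing of arbitrary integral homology spheres, separately in even and in odd degrees. This proves the Karakurt--Lidman conjecture on non-zero degree maps, over $\mathbb Z/2$, for all maps obtained by pinching along tori. It also bounds the failure of the correction term to be additive under splicing. The proof is a deformation of the surgery formula. We also settle the two conjectures of Karakurt and Lidman on the hat flavor for Seifert homology spheres: finiteness holds and monotonicity fails.
\end{abstract}

\maketitle

\section{Introduction}

A map of non-zero degree between $3$-manifolds is expected to go from the more complicated manifold to the simpler one. Karakurt and Lidman conjectured that Heegaard Floer homology reflects this: if $Y'\to Y$ is such a map between integral homology spheres, then both $\HFhat$ and $\HFred$ are at least as large for $Y'$ as for $Y$ \cite[Conjecture 9.4]{KL}. They proved the inequality for $\HFred$ when both manifolds are Seifert fibered. Their proof is a calculation with numerical semigroups, and they asked for one that uses the maps themselves \cite[Problem 9.3]{KL}.

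The basic degree one maps are the pinches, which collapse one side of an embedded torus to a solid torus. For these, the inequality for $\HFhat$ is due to Hanselman, Rasmussen and Watson \cite{HRW}; see also \cite{BE,BG}. That result counts the cyclic summands of the $\F[U]$-module $\HFred$ but says nothing about their lengths. For $\HFred$ itself, the closest earlier work is that of Karakurt, Lidman and Tweedy \cite{KLT}, who used an inequality of correction terms to prove superadditivity for a Seifert homology sphere cut along a vertical torus. The Seifert case is special because the Floer homology lies in a single parity, so that its dimension is determined by the Casson invariant and the correction term.

In this article we prove superadditivity for every torus in every homology sphere.

Throughout, homology spheres are integral and oriented, and Floer homology has coefficients in $\F=\mathbb Z/2$. We regard $\HFred(Y)$ as the torsion submodule of $HF^-(Y)$, and write $r_0(Y)$ and $r_1(Y)$ for the dimensions of its even and odd parts. The free part of $HF^-(Y)$ is even.

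\subsection{Rank inequalities}
An embedded torus splits a homology sphere $Y$ into two homology solid tori $M_1$ and $M_2$. Let $\lambda_i$ be the slope that bounds in $M_i$. The Dehn fillings
\[
Y_1=M_1(\lambda_2),\qquad Y_2=M_2(\lambda_1)
\]
are homology spheres, and $Y$ is called a \emph{splice} of $Y_1$ and $Y_2$. Collapsing either side to a solid torus gives the \emph{pinches} $Y\to Y_1$ and $Y\to Y_2$.

\begin{theorem}[Rank inequality for splices]\label{thm:splice}
If $Y$ is a splice of homology spheres $Y_1$ and $Y_2$, then
\begin{equation}\label{eq:splice}
r_0(Y)\geq r_0(Y_1)+r_0(Y_2)\qquad\text{and}\qquad r_1(Y)\geq r_1(Y_1)+r_1(Y_2).
\end{equation}
\end{theorem}

Since the Casson invariant is additive under splicing, Theorem~\ref{thm:splice} can be restated using correction terms. In this form it gives, for pinches, a relation of the kind requested in \cite[Question 9.5]{KL}.

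\begin{corollary}\label{cor:d}
If $Y$ is a splice of $Y_1$ and $Y_2$, then
\[
\dim\HFred(Y)\geq\dim\HFred(Y_1)+\dim\HFred(Y_2)+\tfrac12\,\bigl|d(Y)-d(Y_1)-d(Y_2)\bigr|.
\]
Equality holds whenever $\HFred(Y)$ is supported in one parity.
\end{corollary}

For example, $\Sigma(2,3,5,7)$ is a splice of $\Sigma(2,3,35)$ and $\Sigma(5,6,7)$, and the three dimensions are $13$, $5$ and $8$ \cite[Section 7]{KL}. So \eqref{eq:splice} is sharp even when both terms on the right contribute.

Our second inequality concerns one pinch at a time, but it takes account of the $U$-action.

\begin{theorem}[Rank inequality for pinches]\label{thm:pinch}
If $Y\to Y_1$ is a pinch between homology spheres, then for every $N\geq1$,
\[
\dim\bigl(\HFred(Y)/U^N\bigr)\geq\dim\bigl(\HFred(Y_1)/U^N\bigr).
\]
\end{theorem}

The case $N=1$ is the inequality of \cite{HRW} for homology spheres, and the case $N\gg0$ is the inequality for $\HFred$. Thus both parts of \cite[Conjecture 9.4]{KL} hold over $\F$ for every composition of pinches. We do not prove the conjecture for general maps.

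\subsection{Torus decompositions and satellites}
Cut a homology sphere $Y$ along disjoint tori, for instance the tori of its JSJ decomposition. Each piece $X$ determines a homology sphere $Y_X$, obtained by pinching every component of $Y\setminus X$ to a solid torus.

\begin{corollary}\label{cor:jsj}
Let $i\in\{0,1\}$.
\begin{enumerate}
\item We have $r_i(Y)\geq\sum_X r_i(Y_X)$.
\item Let $P$ be a pattern of winding number $w$, let $K\subset S^3$ be a knot, and let $O$ be the unknot. For every integer $n$,
\[
r_i\bigl(S^3_{1/n}(P(K))\bigr)\geq r_i\bigl(S^3_{1/n}(P(O))\bigr)+r_i\bigl(S^3_{1/(nw^2)}(K)\bigr).
\]
\end{enumerate}
\end{corollary}

\subsection{The botany problem for the hat flavor}
Karakurt and Lidman also conjectured that $\dim\HFhat(\Sigma(p_1,\dots,p_l))$ is monotone in the multiplicities. They observed that this would solve the botany problem for $\HFhat$ of Seifert homology spheres \cite[Conjectures 9.1 and 9.2]{KL}. An elementary argument, independent of the results above, shows that the first conjecture is false and the second is true.

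\begin{theorem}\label{thm:botany}\leavevmode
\begin{enumerate}
\item If $l\geq3$ and $\dim\HFhat(\Sigma(p_1,\dots,p_l))=n$, then $\max_ip_i\leq3n+3$. Hence there are finitely many Seifert homology spheres with $\dim\HFhat=n$, and they can be listed algorithmically.
\item We have $\dim\HFhat(\Sigma(4,5,17))>\dim\HFhat(\Sigma(4,5,19))$.
\end{enumerate}
\end{theorem}

The paper is arranged as follows. Section~\ref{s:calc} recalls how to calculate the Floer homology of a splice. Section~\ref{s:data} isolates the algebra involved and constructs the deformation. Theorem~\ref{thm:splice} and its corollaries are proved in Section~\ref{s:splice}, Theorem~\ref{thm:pinch} in Section~\ref{s:pinch}, and Theorem~\ref{thm:botany} in Section~\ref{s:botany}. We close with some questions.

\section{Calculating the Heegaard Floer homology of splices}\label{s:calc}

We first present the three manifolds $Y$, $Y_1$, $Y_2$ as surgeries with the same coefficient.

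\begin{lemma}\label{lem:surgery}
If $Y$ is a splice of $Y_1$ and $Y_2$, there are knots $K_i$ in homology spheres $Z_i$ such that
\[
Y=(Z_1\#Z_2)_{-1}(K_1\#K_2),\qquad Y_i=(Z_i)_{-1}(K_i).
\]
\end{lemma}

\begin{proof}
The curves $\lambda_1,\lambda_2$ form a basis for the first homology of the torus. Orient them so that, with $\mu=\lambda_1+\lambda_2$, the pair $(\mu,\lambda_1)$ is oriented as a meridian and longitude on $\partial M_1$. The same then holds for $(\mu,\lambda_2)$ on $\partial M_2=-\partial M_1$. Let $K_i$ be the core of the filling $Z_i=M_i(\mu)$.

Since $\lambda_1-\mu=-\lambda_2$ and $\lambda_2-\mu=-\lambda_1$, each $Y_i$ is $(-1)$-surgery on $K_i$. Moreover $Y$ is obtained by matching the meridians and gluing the $(-1)$-framed longitude of $K_1$ to the reverse of the $0$-framed longitude of $K_2$. This is the standard description of $(-1)$-surgery on $K_1\#K_2$; see \cite[Section 1]{Z2}.
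\end{proof}

Let $R=\F[x,y]$ and $U=xy$, and put $R_+=R[y^{-1}]$ and $R_-=R[x^{-1}]$. Let $K$ be a knot in a homology sphere $Z$, and let $C$ be its knot Floer complex over $R$, where $x$ and $y$ record the basepoints $w$ and $z$. Choose a model $B$ for $CF^-(Z)$ of the form
\begin{equation}\label{eq:standard}
B=\F[U]e\oplus\bar B,\qquad \bar B=\bigoplus_j\F[U]\langle a_j,b_j\rangle,\qquad \partial e=0,\quad\partial b_j=U^{n_j}a_j.
\end{equation}
Inverting $y$ or $x$ forgets one basepoint. Using the flip map in the second case, we obtain $R_\pm$-linear homotopy equivalences
\[
f_\pm\colon C\otimes_RR_\pm\to B\otimes_{\F[U]}R_\pm .
\]
They preserve the Alexander grading, where $B$, $x$ and $y$ have Alexander gradings $0$, $-1$ and $1$. Let $\pi_\pm\colon C\otimes R_\pm\to R_\pm$ be the coefficient of $e$ in $f_\pm$.

After $U$ is inverted, $\pi_+$ and $\pi_-$ are homotopy equivalences onto $R[U^{-1}]$, and they are homotopic. Indeed, in Alexander grading zero the two Maslov gradings of $C$ agree, and both $f_+$ and $f_-$ carry this grading to the Maslov grading of $B$. So $\pi_+$ and $\pi_-$ take the unique non-zero homology class in the bigrading of $e$ to $1$.

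We use the completions
\[
\hat R=\F[[x,y]],\qquad \hat R_+=\F((y))[[U]],\qquad \hat R_-=\F((x))[[U]],\qquad \Pi=\prod_{s\in\mathbb Z}\F[[U]]\,T^s .
\]
Embed $\hat R_+$ in $\Pi$ by $y=T$, and $\hat R_-$ in $\Pi$ by $x=T^{-1}$. For $\cD=(C,B,f_\pm)$, define
\[
\X(\cD)=\Cone\bigl(f_++T^{-1}f_-\colon C\otimes\hat R\to B\otimes\Pi\bigr).
\]
Splitting by Alexander grading, this is the usual cone of $v+h\colon\prod A_s\to\prod B_s$ for the framing $-1$. Given two such collections, write
\[
\cD_1\otimes\cD_2=(C_1\otimes_RC_2,\ B_1\otimes_{\F[U]}B_2,\ f_{1,\pm}\otimes f_{2,\pm}).
\]

\begin{theorem}[Ozsv\'ath--Szab\'o, Zemke]\label{thm:cone}
Let $\cD_i$ be associated to a knot $K_i$ in a homology sphere $Z_i$. There are relatively graded isomorphisms of $\F[[U]]$-modules
\begin{enumerate}
\item $H_*\X(\cD_i)\cong HF^-\bigl((Z_i)_{-1}(K_i)\bigr)\otimes\F[[U]]$,
\item $H_*\X(\cD_1\otimes\cD_2)\cong HF^-\bigl((Z_1\#Z_2)_{-1}(K_1\#K_2)\bigr)\otimes\F[[U]]$.
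\end{enumerate}
\end{theorem}

Part (1) is the surgery formula of \cite{OS2} in its completed form \cite{MO,Z2}. Part (2) is the pairing theorem for knots in homology spheres of \cite[Section 1.3]{Z1}, with the box tensor product written out. This is the only Floer-theoretic input to Theorems~\ref{thm:splice} and \ref{thm:pinch}, apart from duality under orientation reversal.

\section{Abstract surgery data and their deformations}\label{s:data}

It helps to picture $\X(\cD)$ as computing the cohomology of a complex of sheaves near a nodal curve in a surface. The ring $\hat R$ describes the node $xy=0$, and the two branches are joined by $y=x^{-1}$. This picture comes from mirror symmetry for the punctured torus \cite{LP}. Away from the curve, the complex is a line bundle.

As in the classical moving lemma, we shall push the curve for $\cD_2$ off the curve for $\cD_1$. To make this possible we must modify the complex at two smooth points, which may increase its homology. After the push, the two curves cross at two points near the node, and these contribute exactly the amount that the modification may have added. The proofs below are algebraic and do not depend on this picture.

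\subsection{Basic definitions and notation}
From now on complexes are $\mathbb Z/2$-graded, with homology $H=H_0\oplus H_1$. In the cone of a chain map $G$, the source keeps its grading and the target is shifted. If $G_i$ denotes the map induced on $H_i$, then
\begin{equation}\label{eq:kercoker}
\dim H_0\Cone(G)=\dim\ker G_0+\dim\coker G_1 .
\end{equation}
A ring written as a subscript denotes extension of scalars.

\begin{definition}
A \emph{surgery datum} $\cD=(C,B,f_\pm)$ consists of
\begin{enumerate}
\item a finitely generated free complex $C$ over $R$;
\item a finitely generated free complex $B=\F[U]e\oplus\bar B$ over $\F[U]$, where $e$ is an even cycle and $\bar B$ is a subcomplex whose homology is killed by a power of $U$;
\item homotopy equivalences $f_\pm\colon C_{R_\pm}\to B_{R_\pm}$ whose $e$-components $\pi_\pm$ are homotopic over $R[U^{-1}]$.
\end{enumerate}
It is \emph{standard} if $B$ has the form \eqref{eq:standard}.
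\end{definition}

A knot gives a standard datum. A tensor product of data is a datum, with distinguished cycle $e\otimes e$.

\subsection{Two more models for the mapping cone}
Let $\Lambda=\F[T,T^{-1}][[U]]$, and define $\F[[U]]$-linear maps $\iota_\pm\colon\Lambda\to\hat R_\pm$ by
\[
\iota_+(\lambda)=\lambda|_{T=y},\qquad \iota_-(\lambda)=x^{-1}\cdot\lambda|_{T=x^{-1}}.
\]
Set
\[
\Y(\cD)=\Cone\bigl(C_{\hat R}\oplus B_\Lambda\to B_{\hat R_+}\oplus B_{\hat R_-}\bigr),\qquad (c,b)\mapsto(f_+c+\iota_+b,\ f_-c+\iota_-b).
\]
Let $\bar\Y(\cD)$ be the subcomplex in which $B_\Lambda$ is replaced by $\bar B_\Lambda$.

\begin{lemma}\label{lem:models}\leavevmode
\begin{enumerate}
\item There is an $\F[[U]]$-linear quasi-isomorphism $\Y(\cD)\to\X(\cD)$, which remains one modulo $U^N$.
\item We have $H_0\bar\Y(\cD)=H_0\Y(\cD)$, and this module is $U$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
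The sequence
\[
0\to\Lambda\xrightarrow{(\iota_+,\iota_-)}\hat R_+\oplus\hat R_-\xrightarrow{(g_+,g_-)\mapsto g_++T^{-1}g_-}\Pi\to0
\]
is exact on the coefficients of each power of $U$. It gives a surjection $\Y\to\X$ whose kernel is the cone of the identity of $B_\Lambda$, and likewise modulo $U^N$. This proves (1).

For (2), take an even cycle of $\Y$ with source component $(c,b)$, and let $\lambda\in\Lambda$ be the coefficient of $e$ in $b$. Then $c$ is a cycle and $\pi_\pm(c)=\iota_\pm(\lambda)$. Since $\pi_+$ and $\pi_-$ are homotopic, $\pi_+(c)$ and $\pi_-(c)$ are the same element $g$ of $\hat R[y^{-1}]\cap\hat R[x^{-1}]=\hat R$.

Suppose $\lambda\neq0$. If $U^k$ divides $\lambda$, then $x^k$ and $y^k$ divide $g$. Dividing the equations $g=\iota_\pm(\lambda)$ by a power of $U$, we may assume that $\lambda_0=\lambda|_{U=0}$ is non-zero. But
\[
\lambda_0(y)=g(0,y)\qquad\text{and}\qquad\lambda_0(x^{-1})=x\,g(x,0),
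\]
so $\lambda_0\in\F[T]\cap T^{-1}\F[T^{-1}]=0$, a contradiction. Hence $\lambda=0$ and $g=0$.

Thus $\Y$ and $\bar\Y$ have the same even cycles. They also have the same odd chains, so their groups $H_0$ agree. Finally, $g=0$ implies that $[c]$ is $U$-torsion. So are $H(\bar B_\Lambda)$ and $H_1(B_{\hat R_\pm})$, and the exact sequence of the cone shows that $H_0\bar\Y$ is $U$-torsion.
\end{proof}

In particular, the free part of $HF^-$ in Theorem~\ref{thm:cone} lies in $H_1\X$. For the knots of Lemma~\ref{lem:surgery} we therefore have
\begin{equation}\label{eq:r1}
r_1(Y)=\dim H_0\bar\Y(\cD_1\otimes\cD_2),\qquad r_1(Y_i)=\dim H_0\bar\Y(\cD_i).
\end{equation}

\subsection{The deformation}
Let $\K=\F((\eps))$. For a vector space $V$, write $V((\eps))=V[[\eps]][\eps^{-1}]$. This is an exact functor of $V$.

\begin{lemma}\label{lem:semi}
Let $\partial$ be an $\F[[\eps]]$-linear differential on $V[[\eps]]$ which reduces to $\partial_0$ modulo $\eps$. If $H_i(V,\partial_0)$ is finite dimensional, then
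\[
\dim_\K H_i\bigl(V((\eps)),\partial\bigr)\leq\dim_\F H_i(V,\partial_0).
\]
\end{lemma}

\begin{proof}
Choose a strong deformation retraction of $(V,\partial_0)$ onto its homology $H$. The series in the homological perturbation lemma converge $\eps$-adically, so $(V[[\eps]],\partial)$ is homotopy equivalent to $H[[\eps]]$ with some differential. Now invert $\eps$.
\end{proof}

Put
\[
\cR=\hat R[[\eps]],\qquad\cR_\pm=\hat R_\pm[[\eps]],\qquad\cS=\cR[\eps^{-1}],\qquad\cS_\pm=\cR_\pm[\eps^{-1}],
\]
and define
\[
x'=x+\frac{\eps}{1+y^2},\qquad y'=y+\frac{\eps}{1+x^2},\qquad U'=x'y'.
\]
Let $\Phi$ be the automorphism of $\cR=\F[[x,y,\eps]]$ that fixes $\eps$ and sends $(x,y)$ to $(x',y')$. The rings $\cR_+$ and $\cR_-$ are the completed local rings of $\cR$ at the primes $(x,\eps)$ and $(y,\eps)$. Since $\Phi$ preserves these primes, it extends to $\cR_\pm$. It is the identity modulo $\eps$. Note that $y$ and $y'$ are units in $\cR_+$, and that $x$ and $x'$ are units in $\cR_-$.

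For a datum $\cD$, we write $C'$, $B'$, $f'_\pm$, $\pi'_\pm$ for the complexes and maps obtained by applying $\Phi$ to all matrix entries. Thus $f'_+$ and $\pi'_+$ are defined wherever $y'$ is invertible, and $f'_-$ and $\pi'_-$ wherever $x'$ is.

The denominators in $x'$ and $y'$ are chosen so that one element of $\Lambda[[\eps]]$ represents $U'$, up to units, in both $\cR_+$ and $\cR_-$. Let
\[
\zeta=T+T^{-1},\qquad\omega=U\zeta+\eps\in\Lambda[[\eps]].
\]
Then $\omega|_{T=y}=(1+y^2)x'$ and $\omega|_{T=x^{-1}}=(1+x^2)y'$. Hence
\begin{equation}\label{eq:kappa}
\iota_\pm(\omega\lambda)=\kappa_\pm U'\,\iota_\pm(\lambda),\qquad\text{where}\quad\kappa_+=\frac{1+y^2}{y'},\quad\kappa_-=\frac{1+x^2}{x'}.
\end{equation}

For a standard datum, let $B^\omega$ be the free complex over $\Lambda[[\eps]]$ on the generators $e,a_j,b_j$ with $\partial b_j=\omega^{n_j}a_j$. Let $\bar B^\omega$ be the span of the $a_j$ and $b_j$. Define $\theta_\pm\colon B^\omega\to B'_{\cR_\pm}$ by
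\[
\theta_\pm(\lambda e)=\iota_\pm(\lambda)e,\qquad\theta_\pm(\lambda a_j)=\iota_\pm(\lambda)a_j,\qquad\theta_\pm(\lambda b_j)=\kappa_\pm^{n_j}\iota_\pm(\lambda)b_j .
\]

\begin{lemma}\label{lem:theta}
The maps $\theta_\pm$ are $\F[[U,\eps]]$-linear chain maps. Modulo $\eps$, the complex $B^\omega$ is isomorphic to the subcomplex of $B_\Lambda$ spanned by $e$, the $a_j$ and the $\zeta^{n_j}b_j$, in such a way that $\theta_\pm$ becomes the restriction of $\iota_\pm$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:kappa}. For the second, send $b_j$ to $\zeta^{n_j}b_j$ and fix the other generators. Modulo $\eps$ we have $\omega=U\zeta$ and $\kappa_\pm\iota_\pm(\lambda)=\iota_\pm(\zeta\lambda)$, which gives the claim.
\end{proof}

\subsection{Separating two data}
In $\cS$, the elements $x+x'$ and $y+y'$ are units. This has two consequences.
\begin{itemize}
\item Each of $(x,y,U')$ and $(x',y',U)$ is the unit ideal.
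\item The only primes containing both $U$ and $U'$ are $(x,y')$ and $(x',y)$, which we call the \emph{crossings}. At a crossing $q$, the local ring $\cS_q$ is regular of dimension two, has residue field $\K$, and has maximal ideal $(U,U')$.
\end{itemize}
Fix standard data $\cD_1$ and $\cD_2$, and let
\[
\rho=\dim\bigl(H(\bar B_1)\otimes_\F H(\bar B_2)\bigr)_0 .
\]
Let $\cT$, $\cT_1$ and $\cT_2$ be the $\cS$-torsion submodules of the homologies of $(C_1\otimes C_2')_\cS$, $(C_1)_\cS$ and $(C_2')_\cS$.

\begin{proposition}\label{prop:split}
There is a graded isomorphism
\[
(p_1,p_2,p_{12})\colon\cT\to\cT_1\oplus\cT_2\oplus P,\qquad\text{where }\dim_\K P_0=2\rho .
\]
The map $p_1$ is induced by $1\otimes\pi'_{2,\pm}$ wherever the latter is defined, and similarly $p_2$ is induced by $\pi_{1,\pm}\otimes1$.
\end{proposition}

\begin{proof}
Regard the modules as sheaves on $\operatorname{Spec}\cS$. The open sets $\{y'\neq0\}$, $\{x'\neq0\}$ and $\{U\neq0\}$ cover it. Define $p_1$ by $1\otimes\pi'_{2,+}$ on the first, by $1\otimes\pi'_{2,-}$ on the second, and by zero on the third. The first two definitions agree on their overlap because $\pi'_{2,+}$ and $\pi'_{2,-}$ are homotopic there. They agree with the third because $\cT_1$ vanishes where $U\neq0$. Define $p_2$ symmetrically.

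At a crossing $q$, one of $x,y$ and one of $x',y'$ are units. The corresponding map $f_{1,\pm}\otimes f'_{2,\mp}$ is a homotopy equivalence from $(C_1\otimes C'_2)_{\cS_q}$ to
\begin{equation}\label{eq:four}
\cS_q\ \oplus\ (\bar B_1)_{\cS_q}\ \oplus\ (\bar B'_2)_{\cS_q}\ \oplus\ (\bar B_1\otimes\bar B'_2)_{\cS_q}.
\end{equation}
Let $P$ be the sum, over the two crossings, of the homology of the last summand. Let $p_{12}$ be localization followed by projection. Since $U,U'$ is a regular sequence in $\cS_q$, the summands $b\mapsto U^ma$ of $\bar B_1$ and $\tilde b\mapsto(U')^n\tilde a$ of $\bar B_2'$ together contribute $\cS_q/(U^m,(U')^n)$. This has dimension $mn$ over $\K$ and lies in the degree of $a\otimes\tilde a$. Hence $\dim_\K P_0=2\rho$.

It remains to check that the map is an isomorphism at each prime. Where $U'$ is a unit, $\pi'_{2,+}$ is a homotopy equivalence, so $p_1$ is an isomorphism, while $\cT_2$ and $P$ vanish. The case where $U$ is a unit is symmetric. At a crossing, $\cT$ is the homology of the last three summands of \eqref{eq:four}, and $p_1$, $p_2$, $p_{12}$ are identified with the three projections.
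\end{proof}

\section{Proof of the rank inequality for splices}\label{s:splice}

\begin{proposition}\label{prop:main}
For standard data $\cD_1$ and $\cD_2$ with $H_0\bar\Y(\cD_1\otimes\cD_2)$ finite dimensional,
\[
\dim H_0\bar\Y(\cD_1\otimes\cD_2)\geq\dim H_0\bar\Y(\cD_1)+\dim H_0\bar\Y(\cD_2).
\]
\end{proposition}

\begin{proof}
The complement of $e\otimes e$ in $B_1\otimes B_2$ has three summands, and we deform each in a different way. Put
\[
L_1=(\bar B_1)_{\Lambda[[\eps]]},\qquad L_2=(\bar B_2)_{\Lambda[[\eps]]},\qquad L_{12}=\bar B_1\otimes_{\F[U]}\bar B_2^\omega .
\]
Let $\mathbb W$ be the cone of the map
\[
G\colon(C_1\otimes C'_2)_\cR\oplus L_1\oplus L_2\oplus L_{12}\longrightarrow\bigoplus_\pm(B_1\otimes B'_2)_{\cR_\pm}
\]
whose components are
\begin{itemize}
\item $f_{1,\pm}\otimes f'_{2,\pm}$ on $C_1\otimes C_2'$;
\item $\iota_\pm$ on $L_1$, with values in $\bar B_1\otimes e$;
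\item $\Phi\circ\iota_\pm$ on $L_2$, with values in $e\otimes\bar B'_2$;
\item $1\otimes\theta_\pm$ on $L_{12}$, with values in $\bar B_1\otimes\bar B'_2$.
\end{itemize}
The third is a chain map because $\Phi(U)=U'$. It is not $U$-linear, but all four components are $\F[[\eps]]$-linear, so $\mathbb W$ has the form required in Lemma~\ref{lem:semi}.

\medskip
\noindent\emph{Step 1: setting $\eps=0$.} By Lemma~\ref{lem:theta}, $\mathbb W/\eps$ is a subcomplex of $\bar\Y(\cD_1\otimes\cD_2)$ with quotient
\[
Q=\bigoplus_j\bar B_1\otimes_{\F[U]}(\Lambda/\zeta^{n_j})\,b_j ,
\]
where $j$ indexes the summands of $\bar B_2$. The ring $\Lambda/\zeta^n$ is free of rank $2n$ over $\F[[U]]$, and $b_j$ has the opposite parity to $a_j$. So $\dim H_1(Q)=2\rho$. The exact sequence $H_1(Q)\to H_0(\mathbb W/\eps)\to H_0\bar\Y(\cD_1\otimes\cD_2)$ gives
\begin{equation}\label{eq:special}
\dim H_0(\mathbb W/\eps)\leq\dim H_0\bar\Y(\cD_1\otimes\cD_2)+2\rho .
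\end{equation}

\medskip
\noindent\emph{Step 2: inverting $\eps$.} In this step $\eps$ is inverted in every module. The homology of $L_{12}$ is killed by powers of $U$ and of $\omega$, and $\omega+U\zeta=\eps$. So $L_{12}$ is acyclic. The complexes $(\bar B_1\otimes\bar B_2')_{\cS_\pm}$ are acyclic for the same reason, by \eqref{eq:kappa}. The homology of the target of $G$ is therefore
\[
\bigoplus_\pm\Bigl(\cS_\pm\,e\otimes e\ \oplus\ H\bigl((\bar B_1)_{\cS_\pm}\bigr)\ \oplus\ H\bigl((\bar B'_2)_{\cS_\pm}\bigr)\Bigr).
\]

Only $C_1\otimes C'_2$ maps non-trivially to the summands $\cS_\pm\,e\otimes e$, and it does so by $\pi_{1,\pm}\otimes\pi'_{2,\pm}$. These maps are homotopy equivalences over the fraction field of $\cS$, and $\cS$ embeds in the domains $\cS_\pm$. Hence a class in $H((C_1\otimes C_2')_\cS)$ has zero $e\otimes e$-component if and only if it is torsion. In particular every odd class is torsion. It follows that $\ker G_0$ and $\coker G_1$ are unchanged if we replace this homology group by $\cT$ and discard the summands $\cS_\pm\,e\otimes e$.

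The remaining components of $G$ on $\cT$ are induced by $f_{1,\pm}\otimes\pi'_{2,\pm}$ and $\pi_{1,\pm}\otimes f'_{2,\pm}$. By Proposition~\ref{prop:split}, they equal $f_{1,\pm}\circ p_1$ and $f'_{2,\pm}\circ p_2$. So the map that remains is the direct sum of $P\to0$ and the two maps
\begin{align*}
\psi_1=(f_{1,\pm}+\iota_\pm)&\colon\ \cT_1\oplus H(L_1)\to\textstyle\bigoplus_\pm H\bigl((\bar B_1)_{\cS_\pm}\bigr),\\
\psi_2=(f'_{2,\pm}+\Phi\iota_\pm)&\colon\ \cT_2\oplus H(L_2)\to\textstyle\bigoplus_\pm H\bigl((\bar B'_2)_{\cS_\pm}\bigr).
\end{align*}

The same passage to torsion submodules, applied to the cone $\bar\Y(\cD_1)((\eps))$, produces exactly $\psi_1$. Applied to $\bar\Y(\cD_2)((\eps))$, it produces a map which the $\K$-linear automorphism $\Phi$ identifies with $\psi_2$. By \eqref{eq:kercoker},
\begin{equation}\label{eq:generic}
\dim_\K H_0\bigl(\mathbb W[\eps^{-1}]\bigr)=\dim H_0\bar\Y(\cD_1)+\dim H_0\bar\Y(\cD_2)+2\rho .
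\end{equation}
Now combine \eqref{eq:special}, \eqref{eq:generic} and Lemma~\ref{lem:semi}, and cancel $2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splice}]
The inequality for $r_1$ follows from Lemma~\ref{lem:surgery}, Equation \eqref{eq:r1} and Proposition~\ref{prop:main}. Up to an even shift, $CF^-(-Y)$ is the $\F[U]$-dual of $CF^-(Y)$. Dualizing a summand $b\mapsto U^na$ exchanges the roles of $a$ and $b$, so $r_0(Y)=r_1(-Y)$. Since $-Y$ is a splice of $-Y_1$ and $-Y_2$, the inequality for $r_0$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:d}]
Let $\delta_i=r_i(Y)-r_i(Y_1)-r_i(Y_2)\geq0$. By \cite[Theorem 1.3]{OS1}, the Casson invariant equals $r_1-r_0-d/2$. It is additive under splicing \cite{BN,FM}, so
\[
\tfrac12\bigl(d(Y)-d(Y_1)-d(Y_2)\bigr)=\delta_1-\delta_0 .
\]
The claimed inequality is therefore $\delta_0+\delta_1\geq|\delta_1-\delta_0|$. If $r_i(Y)=0$ for some $i$, then $\delta_i=0$ and equality holds.
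\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jsj}]
Part (1) follows by induction on the number of tori. Collapsing a homology solid torus to a solid torus is an isomorphism on homology, so it does not change the bounding slopes on the other tori.

For part (2), cut along the companion torus. The result of $1/n$-surgery on $P$ in the solid torus has bounding slope $\mu_K+nw^2\lambda_K$. So the two manifolds being spliced are $S^3_{1/n}(P(O))$ and $S^3_{1/(nw^2)}(K)$.
\end{proof}

\section{Proof of the rank inequality for pinches}\label{s:pinch}

Fix $N\geq1$. For a homology sphere $Z$, the model \eqref{eq:standard} shows that
\[
h_N(Z):=\dim H\bigl(CF^-(Z)/U^N\bigr)=N+2\dim\bigl(\HFred(Z)/U^N\bigr).
\]
So we must prove that $h_N(Y)\geq h_N(Y_1)$. Let $\cD_i$ be the data of the knots in Lemma~\ref{lem:surgery}, and let $n_j$ be the exponents of $\bar B_2$. Write $\Kos(s)$ for the complex of free modules of rank one whose only non-zero differential is multiplication by $s$. We ignore parity in this section.

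\begin{lemma}\label{lem:near}
Over $\cS/U^N$ there is a homotopy equivalence
\[
\gamma\colon\ \cS/U^N\ \oplus\ \bigoplus_j\Bigl(\Kos\bigl((x')^{n_j}\bigr)\oplus\Kos\bigl((y')^{n_j}\bigr)\Bigr)\longrightarrow C'_2
\]
such that $\pi'_{2,\pm}(\gamma(1))=1$.
\end{lemma}

\begin{proof}
Let $A$ be the localization of $\cS$ at $1+U\cS$. It is a regular domain of finite dimension, $A/U^N=\cS/U^N$, and $(x',y')A=A$. The maps $\pi'_{2,\pm}$ therefore glue to a surjection $H((C'_2)_A)\to A$, whose kernel is killed by a power of $x'y'$.

This kernel is the direct sum of a part killed by a power of $x'$ and a part killed by a power of $y'$. On the first part $y'$ is invertible, so $f'_{2,+}$ identifies it with $\bigoplus_jA/(x')^{n_j}$. Likewise the second part is $\bigoplus_jA/(y')^{n_j}$.

Choose a cycle $\gamma(1)$ mapping to $1\in A$, cycles generating these cyclic summands, and chains bounding their relations. This defines a quasi-isomorphism $\gamma$ over $A$. Its cone is an acyclic $2$-periodic complex of free modules. Since $A$ has finite global dimension, the modules of cycles in the cone are projective, and so the cone is contractible. Now reduce modulo $U^N$.
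\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}]
Consider the map
\[
(C_1\otimes C_2')_\cR\ \oplus\ (B_1\otimes_{\F[U]}B_2^\omega)\longrightarrow\bigoplus_\pm(B_1\otimes B_2')_{\cR_\pm}
\]
with components $f_{1,\pm}\otimes f'_{2,\pm}$ and $1\otimes\theta_\pm$. It is $U$-linear. Let $\mathbb V$ be the reduction of its cone modulo $U^N$, and put $E=2h_N(Z_1)\sum_jn_j$.

By Lemma~\ref{lem:theta}, $\mathbb V/\eps$ is a subcomplex of $\Y(\cD_1\otimes\cD_2)/U^N$. The quotient is $\bigoplus_jB_1\otimes\Lambda/(U^N,\zeta^{n_j})$, whose homology has dimension $E$. By Theorem~\ref{thm:cone} and Lemma~\ref{lem:models},
\begin{equation}\label{eq:special2}
\dim H(\mathbb V/\eps)\leq h_N(Y)+E .
\end{equation}

Now invert $\eps$. Since $U$ is nilpotent, $\omega$ becomes a unit, and both $x'$ and $y'$ are units in $\cS_\pm/U^N$. The terms involving $\bar B_2^\omega$ and $\bar B_2'$ thus form an acyclic subcomplex. Divide by it, and replace $C_2'$ using Lemma~\ref{lem:near}. The maps from the summands $C_1\otimes\Kos$ to the target factor through their extensions to $\cS_\pm/U^N$, which are contractible. So these summands split off up to homotopy, and what remains is $(\Y(\cD_1)/U^N)((\eps))$. Its homology has dimension $h_N(Y_1)$.

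Finally, $U^N,x'$ is a regular sequence in $\cS$. So $C_1\otimes\Kos((x')^n)$ has the homology of $C_1$ with coefficients in $\cS/(U^N,(x')^n)$. In this ring $x$ is a unit, so we may replace $C_1$ by $B_1$. Modulo $x'$ we have $U=\eps y/(1+y^2)$, so $\cS/(U^N,x')\cong\K[U]/U^N$. Hence $\cS/(U^N,(x')^n)$ is free of rank $n$ over $\K[U]/U^N$, and the homology in question has dimension $n\,h_N(Z_1)$. The same holds for $y'$. Therefore
\[
\dim_\K H\bigl(\mathbb V[\eps^{-1}]\bigr)=h_N(Y_1)+E .
\]
Together with \eqref{eq:special2} and Lemma~\ref{lem:semi}, this gives $h_N(Y)\geq h_N(Y_1)$.
\end{proof}

\section{Botany}\label{s:botany}

Let $Y=\Sigma(p_1,\dots,p_l)$ with $2\leq p_1<\dots<p_l$ and $l\geq3$, and suppose $Y\neq\Sigma(2,3,5)$. Put
\[
N_Y=p_1\cdots p_l\Bigl(l-2-\sum_i\frac1{p_i}\Bigr)>0 .
\]
Let $S_Y$ be the set of elements of $[0,N_Y]$ in the semigroup generated by the numbers $p_1\cdots p_l/p_i$, and let $Q_Y=N_Y-S_Y$. These sets are disjoint. List their union in increasing order, and let $c$ be the number of maximal runs of elements of $Q_Y$. Then
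\[
\dim\HFhat(Y)=2c+1
\]
by the work of N\'emethi \cite{N} and Can--Karakurt \cite{CK}; see \cite[Proposition 3.2 and Section 3.6]{KL}. The list begins in $S_Y$ and ends in $Q_Y$, so $c$ is also the number of runs of $S_Y$.

\begin{proof}[Proof of Theorem~\ref{thm:botany}]
Part (1) is clear for $\Sigma(2,3,5)$. Otherwise let $g=p_1\cdots p_{l-1}$ and $k=\lfloor N_Y/g\rfloor$. Since $N_Y\notin S_Y$, the number $g$ does not divide $N_Y$. So the sequence
\[
0<N_Y-kg<g<N_Y-(k-1)g<\dots<kg<N_Y
\]
alternates between $S_Y$ and $Q_Y$. Consequently
\[
c\geq k+1>\frac{N_Y}{g}=p_l\Bigl(l-2-\sum_{i<l}\frac1{p_i}\Bigr)-1\geq\frac{p_l}6-1 ,
\]
which gives $p_l\leq3n+3$. Only finitely many tuples satisfy this bound, and $c$ can be computed for each of them.

For part (2), first take $\Sigma(4,5,17)$. The generators are $20,68,85$, and $N_Y=167$. The following sequence alternates between $S_Y$ (in bold) and $Q_Y$:
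\[
\mathbf{0},7,\mathbf{20},27,\mathbf{40},47,\mathbf{60},67,\mathbf{68},79,\mathbf{80},82,\mathbf{85},87,\mathbf{88},99,\mathbf{100},107,\mathbf{108},127,\mathbf{128},147,\mathbf{148},167 .
\]
Hence $c\geq12$ and $\dim\HFhat\geq25$.

For $\Sigma(4,5,19)$ the generators are $20,76,95$, and $N_Y=189$. The set $S_Y$ is the union of the ten blocks
\begin{gather*}
\{0\},\ \{20\},\ \{40\},\ \{60\},\ \{76,80\},\ \{95,96,100\},\ \{115,116,120\},\\
\{135,136,140\},\ \{152,155,156,160\},\ \{171,172,175,176,180\}.
\end{gather*}
The elements of $Q_Y$ above $76$ are $89,93,94,109,113,129,149,169,189$, and none lies between two elements of the same block. Hence $c\leq10$ and $\dim\HFhat\leq21$.
\end{proof}

\section{Discussion and further questions}

\subsection{Non-zero degree maps}
The full conjecture \cite[Conjecture 9.4]{KL} is not settled by our argument. We use the fact that a single torus is governed by the regular ring $\F[x,y]$, in which the origin can be moved. We do not know a substitute for this when the collapsed region has several boundary tori or a boundary of higher genus. The first case to consider is the following.

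\begin{question}
Let $W$ be a homology cobordism from a torus to a torus, embedded in a homology sphere $Y'$. Let $Y$ be obtained by collapsing $W$ to $T^2\times[0,1]$. Is $\dim\HFred(Y')\geq\dim\HFred(Y)$?
\end{question}

\subsection{Parity}
For a pinch, Theorem~\ref{thm:splice} shows that the even and odd parts of $\HFred$ are monotone separately. This suggests a refinement of the conjecture.

\begin{question}
If $Y'\to Y$ is a map of positive degree between homology spheres, is $r_i(Y')\geq r_i(Y)$ for $i=0,1$?
\end{question}

\subsection{Coefficients}
The conjecture in \cite{KL} is stated for ranks over $\mathbb Z$. We have worked over $\F$ because that is the setting of the pairing theorem in \cite{Z1}.

\begin{question}
Do Theorems~\ref{thm:splice} and \ref{thm:pinch} hold over every field?
\end{question}

\end{document}
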